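\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fA}{\mathcal{A}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\OPTST}{\text{OPT-ST}}
\newcommand{\core}{\mathrm{core}}

\title{The diameter of graph associahedra in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The graph associahedron $\fA(G)$ is a polytope whose skeleton is the rotation graph of the search trees on a graph $G$. We determine its diameter up to a constant factor for every graph of bounded degree without long paths of degree-two vertices, and so in particular for every cubic graph. The diameter has the order of the smallest total depth of a search tree on $G$. Equivalently, it has the order of Dasgupta's hierarchical clustering cost of $G$.

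Following Berendsohn's work on caterpillars, we treat pendant vertices as queries. The main tool is a version of Wilber's first lower bound that charges $\Omega(k)$ rotations per query to a region of connectivity $k$, and that can be summed over all scales of the graph at the loss of only a constant factor.
\end{abstract}

\section{Introduction}

The binary search trees (BSTs) on $n$ keys, joined by rotations, form the skeleton of a polytope called the associahedron. Its diameter is $2n-6$ for $n>10$~\cite{STT88,Pou14}.

\emph{Graph associahedra}~\cite{CD06} arise when the ordered set of keys is replaced by a connected graph $G$. A \emph{search tree on $G$} (STG) consists of a root $r\in V(G)$ whose subtrees are search trees on the components of $G\setminus r$. Rotations extend to these trees, and the resulting rotation graph is the skeleton of a polytope $\fA(G)$. We write $\delta(\fA(G))$ for its diameter.

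Manneville and Pilaud~\cite{MP15} proved that $|E(G)|\le\delta(\fA(G))\le\binom n2$ if $G$ has $n$ vertices. The natural next problem is to tell from the structure of $G$ where in this range the diameter lies. Answers are known for special families, such as cycles, trivially perfect graphs and caterpillars. General lower bounds have been harder to find. For example, Cardinal, Pournin and Valencia-Pabon~\cite{CPV22} place the largest diameter for treewidth or pathwidth $k$ between $\Omega(kn)$ and $\fO(kn\log n)$.

In this paper, we solve the problem for graphs of bounded degree without long \emph{bare paths}, that is, paths whose vertices all have degree two. The answer has two equivalent forms. Let $\OPTST(G)$ be the minimum, over all search trees on $G$, of the sum of the depths of the nodes, where the root has depth one. This is the optimal static cost of searching for every vertex once. Further, let $s_G(t)$ be the least number of edges whose deletion leaves no component with more than $t$ vertices, and let
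\[
\Phi(G)=\sum_{t\ge1}s_G(t).
\]

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with at least two vertices, maximum degree at most $\Delta$, and no bare path with more than $\Delta$ vertices. Then
\[
\delta(\fA(G))\in\Theta(\OPTST(G))=\Theta(\Phi(G)),
\]
where the constants depend only on $\Delta$.
\end{theorem}

The theorem holds for each individual graph, whatever its treewidth. Some condition on bare paths is necessary, since a path has diameter $\Theta(n)$ but static cost $\Theta(n\log n)$. We do not know whether the degree bound is necessary. The following consequences include the answer to the question on width parameters left open in~\cite{CPV22}.

\begin{corollary}\label{cor:main}
Let $n$ denote the number of vertices.
\begin{enumerate}[(i)]
\itemsep0pt
\item For the $k\times\ell$ grid with $2\le k\le\ell$, the diameter is $\Theta(kn\log(2\ell/k))$.
\item For expanders of bounded degree, the diameter is $\Theta(n^2)$.
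\item For $1\le k<n$, the largest diameter among all connected graphs of treewidth at most $k$ is $\Theta(kn\log(2n/k))$. The same holds for pathwidth.
\item For the graphs of Theorem~\ref{thm:main}, the diameter can be approximated within a factor $\fO(\sqrt{\log n})$ in polynomial time.
\end{enumerate}
\end{corollary}

The upper bound (Section~\ref{sec:upper}) is simple. The lower bound (Section~\ref{sec:lower}) starts from an idea of Berendsohn~\cite{Ber22}: the leaves of a caterpillar, stacked at the top of a search tree, behave like queries to a BST. Wilber's first lower bound~\cite{Wil89} then shows that moving them down is as expensive as static searching.

Three things have to be added when the spine of the caterpillar is replaced by a graph. First, counting alternations gives one rotation per query and scale, whereas a static tree pays $k$ for a separator of size $k$. We prove a version of Wilber's bound that recovers the factor $k$. Second, one rotation may be useful at many scales, and bounding this overlap naively loses a logarithm. We apply the bound to an expander hierarchy in such a way that each rotation is charged only a constant number of times. Third, $G$ may have no leaves. We create them by deleting edges while keeping a constant fraction of the relevant cuts.

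\paragraph{Related work.}
The closest earlier result is that of Berendsohn~\cite{Ber22}. He showed that a caterpillar with $n$ spine vertices and $m$ leaves has diameter $\Theta(n+m(\mathcal H+1))$, where $\mathcal H$ is the entropy of the distribution of the leaves. The alternation argument for rotation distance is due to Cardinal, Langerman and P\'erez-Lantero~\cite{CLP18}, who showed that the worst case among trees is $\Theta(n\log n)$. Pournin~\cite{Pou17} treated cycles. Trivially perfect graphs and the bounds for width parameters are in~\cite{CPV22}. See~\cite{Ber24} for a broader account of STGs. Computing rotation distances is NP-hard~\cite{Ito23}. For BSTs, Kujala and Elomaa~\cite{KE08} showed that rotations do not help on random queries.

We borrow several tools from other areas. The function $f$ of Section~\ref{sec:legs} is a variant of the rank function of a tangle~\cite{RS91}. The splitting rule of Section~\ref{sec:hierarchy} is a boundary-linked expander decomposition in the sense of Goranci, R\"acke, Saranurak and Tan~\cite{GRST21}. Thin edge sets were obtained from the theorem of Marcus, Spielman and Srivastava~\cite{MSS15} by Harvey and Olver~\cite{HO14}. Charikar and Chatziafratis~\cite{CC17} analyzed Dasgupta's cost~\cite{Das16} through a sum over cluster sizes like the one defining $\Phi$.

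\section{Preliminaries}\label{sec:prelims}

Graphs are simple unless we say otherwise. We assume $\Delta\ge3$, and all hidden constants may depend on $\Delta$.

\paragraph{Search trees on graphs.}
The subtree of a search tree $T$ rooted at $x$ is denoted by $T_x$. The sum of all depths in $T$ equals $\sum_x|V(T_x)|$. Let $c$ be a child of $p$. The \emph{rotation} of $(p,c)$ puts $c$ in the place of $p$ and makes $p$ a child of $c$. Those subtrees of $c$ that contain a neighbor of $p$ become subtrees of $p$.

\begin{lemma}[\cite{MP15}]\label{lem:mp}
If $G$ is connected, then $\delta(\fA(G))\ge|E(G)|$, and $\delta(\fA(G))\ge\delta(\fA(G'))$ for every connected subgraph $G'$ of $G$.
\end{lemma}

\paragraph{Cuts.}
For disjoint vertex sets $A,B$ of a graph, $e(A,B)$ is the number of edges between them. For $B\subseteq W$, let $\partial_W(B)=e(B,W\setminus B)$. We omit $W$ if it is the whole vertex set. For $A,B\subseteq W$, we have the standard inequalities
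\begin{align}
\partial_W(A\cap B)+\partial_W(A\cup B)&\le\partial_W(A)+\partial_W(B),\label{eq:sub}\\
\partial_W(A\setminus B)+\partial_W(B\setminus A)&\le\partial_W(A)+\partial_W(B).\label{eq:posi}
\end{align}

For a graph $H$ and $M\subseteq V(H)$, let $s_{H,M}(t)$ be the least number of edges whose deletion leaves no component with more than $t$ vertices of $M$. Let $\Phi(H,M)=\sum_{t\ge1}s_{H,M}(t)$.

\paragraph{Thin edge sets.}
We use the following form of the solution of the Kadison--Singer problem.

\begin{lemma}[{\cite[Corollary 1.5]{MSS15}}]\label{lem:mss}
Let $r\ge1$ be an integer, and let $u_1,\dots,u_N$ be vectors with $\sum_iu_iu_i^*=I$ and $\|u_i\|^2\le\varepsilon$. Then the vectors can be partitioned into $r$ classes such that $\|\sum u_iu_i^*\|\le(1/\sqrt r+\sqrt\varepsilon)^2$ for the sum over each class.
\end{lemma}

\begin{observation}\label{obs:thin}
In a connected multigraph, the edges of effective resistance at most $1/r$ can be partitioned into $r$ classes, each containing at most a $4/r$ fraction of every cut.
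\end{observation}
\begin{proof}
Let $L$ be the Laplacian, $b_e$ the signed incidence vector of the edge $e$, and $u_e=L^{+/2}b_e$. Then $\|u_e\|^2$ is the effective resistance of $e$, and $\sum_eu_eu_e^*$ is the identity on the image of $L$. Keep the edges in question, add short vectors to restore the identity, and apply Lemma~\ref{lem:mss} with $\varepsilon=1/r$. The Laplacian of each class is at most $(4/r)L$ as a quadratic form. Evaluate this at the indicator vector of one side of the cut.
\end{proof}

\section{Search trees on graphs with legs}\label{sec:legs}

Let $H$ be a connected graph of maximum degree at most $\Delta$. Let $V=V(H)$, and let $M\subseteq V$ have size $m\ge1$. The \emph{graph with legs} $G(H,M)$ is obtained by attaching one new leaf, called a \emph{leg}, to each vertex of $M$. We call $H$ the \emph{spine} and the vertices of $M$ \emph{anchors}. For a leg $\ell$, let $a(\ell)$ be its anchor, and for $v\in V$ let $a(v)=v$. The \emph{weight} of $A\subseteq V$ is $w(A)=|A\cap M|$.

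In this section and in Sections~\ref{sec:wilber} to~\ref{sec:sum}, we write $G=G(H,M)$ and $\delta=\delta(\fA(G))$. All cuts are taken in $H$.

\paragraph{Orderings.}
An ordering of $V(G)$ determines a search tree: take the first vertex as the root and recurse on the components. The orderings that determine $T$ are those in which every node precedes its descendants. A \emph{swap} exchanges two consecutive entries $x,y$. Its \emph{prefix} is the set $X$ of entries before both. The swap is \emph{effective} if $x$ and $y$ lie in the same component of $G\setminus X$.

\begin{observation}\label{obs:swaps}
Any ordering of $V(G)$ can be transformed into any other by swaps, at most $\delta$ of which are effective.
\end{observation}
\begin{proof}
If $x$ directly precedes $y$, then $V(T_x)$ is the component of $G\setminus X$ containing $x$. So the swap is effective exactly if $y$ is a child of $x$, and then it performs the rotation of $(x,y)$. The other swaps exchange incomparable nodes. They connect all orderings of the same tree, and these include an ordering in which any given child directly follows its parent. Hence a shortest rotation sequence can be simulated with one effective swap per rotation.
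\end{proof}

For each ordering $\pi$ of the legs, we fix one such sequence of swaps and call it the \emph{run} of $\pi$. It starts with the legs in the order $\pi$, followed by the spine. It ends with the spine, followed by the legs. \emph{Time} $\theta$ is the moment after $\theta$ swaps. For a leg $\ell$, let $Y(\ell)$ be the set of all $a(y)$ such that $y$ is exchanged with $\ell$ in an effective swap. Then
\begin{equation}\label{eq:Y}
\sum_\ell|Y(\ell)|\le2\delta.
\end{equation}

\paragraph{Gauges.}
We need to measure how far a prefix has cut into a well-connected part of the spine. A set $Q\subseteq V$ is \emph{$\alpha$-expanding} if $\partial_Q(A)\ge\alpha\min(w(A),w(Q\setminus A))$ for all $A\subseteq Q$.

Let $h\ge0$ be an integer. An \emph{$h$-gauge} is a triple $(Q,R,W)$ with $Q\subseteq R\subseteq W\subseteq V$ such that $w(Q)\ge4$, $\partial_W(R)\le h$, and $Q$ is $\alpha$-expanding for some $\alpha$ with $9\Delta h<\alpha w(Q)/4$. Thus every $B\subseteq W$ with $\partial_W(B)\le9\Delta h$ satisfies
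\begin{equation}\label{eq:quarter}
\min\big(w(Q\cap B),\,w(Q\setminus B)\big)\le\partial_W(B)/\alpha<w(Q)/4.
\end{equation}
Call $B\subseteq R$ \emph{large} if $w(Q\cap B)>w(Q)/2$. For $X\subseteq V(G)$, define
\[
f(X)=\min\big(\{9\Delta h+1\}\cup\{\partial_W(B): B\subseteq R\setminus X\text{ is large}\}\big).
\]
The function $f$ is monotone and depends only on $X\cap R$, and $f(\emptyset)\le h$. If $f(X)\le9\Delta h$, let $\core(X)$ be a set $B$ attaining the minimum that has as few vertices as possible. Otherwise, let $\core(X)=\emptyset$. By~\eqref{eq:quarter}, a nonempty core misses less than a quarter of the weight of $Q$.

A set $I\subseteq Q\cap M$ is \emph{free} if it can be ordered so that each element lies in the core of the set of preceding elements. We abbreviate $X\cup\{x\}$ by $X+x$.

\begin{lemma}\label{lem:core}
Every gauge has the following properties.
\begin{enumerate}[(i)]
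\itemsep0pt
\item If $X$ is disjoint from $\core(Z)$, then $\core(Z)\subseteq\core(X)$. In particular, cores are unique, and this inclusion holds whenever $X\subseteq Z$.
\item If $x\in\core(X)$, then $f(X)<f(X+x)\le f(X)+\Delta$. Otherwise, $f(X+x)=f(X)$.
\item A nonempty core induces a connected subgraph of $H$.
\item If $I$ is free, then $I\subseteq\core(\emptyset)$, and $|I\setminus\core(Z)|\le f(Z)$ for every $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B=\core(Z)$ be nonempty. Then $B'=\core(X)$ is nonempty as well. The set $B\cup B'$ is large and avoids $X$, so $\partial_W(B\cup B')\ge\partial_W(B')$. By~\eqref{eq:sub}, $\partial_W(B\cap B')\le\partial_W(B)$. The set $B\cap B'$ is large and avoids $Z$, so it equals $B$ by the choice of $B$.

(ii) The second statement is immediate. Let $x\in B=\core(X)$. If $f(X+x)=f(X)$, then by (i) the core of $X+x$ is a minimizer for $X$ that is smaller than $B$, which is impossible. Since $w(Q)\ge4$, the set $B\setminus\{x\}$ is large, and its boundary is at most $\partial_W(B)+\Delta$.

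(iii) The boundaries of the components of a core $B$ sum to $\partial_W(B)$. If no component were large, summing~\eqref{eq:quarter} over them would give $w(Q\cap B)\le\partial_W(B)/\alpha<w(Q)/4$. So some component is large, and it equals $B$ by the choice of $B$.

(iv) By (i), $I\subseteq\core(\emptyset)$ and every subset $I'$ of $I$ is free. By (ii), $|I'|\le f(I')$. For $I'=I\setminus\core(Z)$, the definition of $f$ gives $f(I')\le f(Z)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

The upper bound needs no assumption on degrees. Its first inequality is essentially the argument of~\cite{CPV22} for trivially perfect graphs.

\begin{lemma}\label{lem:upper}
Every connected graph $G$ with at least two vertices satisfies
\[
\delta(\fA(G))\le2\cdot\OPTST(G)\le16\,\Phi(G).
\]
\end{lemma}
\begin{proof}
Let $S$ be an optimal search tree. In any other search tree, rotate the root of $S$ to the top, and recurse on its subtrees. This reaches $S$ after at most $\sum_x|V(S_x)|=\OPTST(G)$ rotations. The first inequality follows from the triangle inequality.

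For $i\ge0$, let $E_i$ be an edge set attaining $s_G(2^i)$, so that $E_0=E(G)$. The \emph{rank} of a vertex is the largest $i$ for which it is incident with $E_i$. Order the vertices by decreasing rank, and let $T$ be the resulting search tree. If $x$ has rank $i$, then $V(T_x)$ is connected and meets no edge of $E_{i+1}$, so it has at most $2^{i+1}$ elements. There are at most $2s_G(2^i)$ vertices of rank $i$. As $s_G$ is nonincreasing,
\[
\OPTST(G)\le4\sum_{i\ge0}2^is_G(2^i)\le8\,\Phi(G).\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

It remains to show that $\delta(\fA(G))\in\Omega(\Phi(G))$. Most of the work goes into the case of graphs with legs, where bare paths are allowed.

\begin{theorem}\label{thm:legs}
If $H$ is connected and has maximum degree at most $\Delta$, then for every nonempty $M\subseteq V(H)$ we have $\delta(\fA(G(H,M)))\in\Omega(\Phi(H,M))$.
\end{theorem}

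We first prove a lower bound for one pair of gauges. We then construct a hierarchy of expanding sets, and sum the bound over it to obtain Theorem~\ref{thm:legs}. Finally, we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:legs}.

\subsection{Wilber's bound for well-connected sets}\label{sec:wilber}

Consider two $h$-gauges $(Q_i,R_i,W_i)$, $i\in\{1,2\}$, with functions $f_i$ and $\core_i$. They are \emph{linked} if $\core_1(X)\cup\core_2(X)$ induces a connected subgraph whenever both cores are nonempty. By Lemma~\ref{lem:core}(iii), every gauge is linked with itself. For linked gauges, a swap of $x$ and $y$ with prefix $X$ is effective whenever $a(x)\in\core_1(X)$ and $a(y)\in\core_2(X)$.

We count two kinds of events in a run.
\begin{itemize}
\itemsep0pt
\item A leg $\ell$ is \emph{costly} if $a(\ell)\in Q_i$ and $f_{3-i}(Y(\ell))>h$ for some $i$.
\item A swap with prefix $X$ is \emph{critical} if it exchanges a vertex of $\core_1(X)$ with a vertex of $\core_2(X)$, and $\max(f_1(X),f_2(X))>h-2\Delta$. Critical swaps are effective.
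\end{itemize}

\begin{lemma}\label{lem:wilber}
Let two linked $h$-gauges be given, and suppose that $\mu=\min(w(Q_1),w(Q_2))\ge32(h+1)$. If $\pi$ is uniformly random, then its run satisfies
\[
\mathbb E\big[(h+1)\cdot\#\text{\textup{costly legs}}+8\Delta^2\cdot\#\text{\textup{critical swaps}}\big]\ge\frac{(h+1)\mu}{128}.
\]
\end{lemma}
\begin{proof}
We cut $\pi$ into windows of consecutive legs and show that a typical window accounts for $\Omega((h+1)^2)$ rotations.

\medskip\noindent\emph{Windows.}
Generate $\pi$ by sorting independent uniform labels from $[0,1)$. Divide $[0,1)$ into $N=\lfloor\mu/(32(h+1))\rfloor\ge\mu/(64(h+1))$ equal intervals. A \emph{window} consists of the legs with labels in one interval. It is \emph{good} if, for both $i$, its anchors include a set $I_i$ of size $8h+1$ that is free in gauge $i$.

Fix a window and $i$. Starting from $I=\emptyset$, repeatedly pick an untested anchor in $Q_i\cap\core_i(I)$, and add it to $I$ if its leg belongs to the window. While $|I|\le8h$, we have $f_i(I)\le h+8\Delta h\le9\Delta h$, so the core is large. Hence we either finish or make at least $w(Q_i)/2$ tests, each of which succeeds independently with probability $1/N$. The expected number of successes in that many tests is at least $16(h+1)$. By Chebyshev's inequality, we fail with probability at most $1/4$. So the expected number of good windows is at least $N/2$, and it suffices to prove
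\begin{equation}\label{eq:det}
(h+1)\cdot\#\text{costly legs}+8\Delta^2\cdot\#\text{critical swaps}\ge(h+1)^2\cdot\#\text{good windows}.
\end{equation}

A good window with at least $h+1$ costly legs is paid for by the first term. Call the other good windows \emph{cheap}. In each cheap window and for each $i$, choose a set $L_i$ of $4h+1$ legs that are not costly and have their anchors in $I_i$.

\medskip\noindent\emph{The windows are served in order.}
Let $X_\ell(\theta)$ be the set of entries preceding $\ell$ at time $\theta$. As a member of $L_i$, the leg $\ell$ is \emph{served} at the first time $\theta$ with $a(\ell)\notin\core_i(X_\ell(\theta))$. This time is positive by Lemma~\ref{lem:core}(iv), and it exists because the spine eventually precedes $\ell$.

Let $\ell\in L_1$ and $B=\core_2(Y(\ell))$. Since $\ell$ is not costly, $B$ is nonempty and $\partial_{W_2}(B)\le h$. We claim that, up to and including the time at which it is served, $\ell$ is not exchanged with any $y$ such that $a(y)\in B$. Consider the first such swap, and let $X$ be its prefix. Just before the swap, all vertices of $B$ still follow $\ell$. Thus $X$ avoids $B$, and $X$ contains exactly the spine vertices that precede $\ell$. We get $a(\ell)\in\core_1(X)$ and $a(y)\in B\subseteq\core_2(X)$. The swap is effective, so $a(y)\in Y(\ell)$. This is impossible, since $B$ avoids $Y(\ell)$.

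The claim has two consequences at the time $\theta$ at which $\ell$ is served.
\begin{enumerate}[(a)]
\item The set $X_\ell(\theta)$ avoids $B$, so $f_2(X_\ell(\theta))\le h$.
\item In each cheap window that precedes $\ell$ in $\pi$, at most $h$ legs of $L_2$ have been served. Indeed, by Lemma~\ref{lem:core}(iv), all but $h$ of them have their anchors in $B$. These have stayed in front of $\ell$, so their prefixes have avoided $B$, and by Lemma~\ref{lem:core}(i) they have not been served.
\end{enumerate}
The same statements hold with the gauges exchanged.

For a cheap window $\omega$, let $\beta_i(\omega)$ be the first time by which $h+1$ legs of $L_i$ have been served, and let $\gamma_i(\omega)$ be the first time by which all of them have been served. At least $3h+1$ legs of each $L_i$ are served in the time interval
\[
J(\omega)=\big[\min_i\beta_i(\omega),\ \max_i\gamma_i(\omega)\big].
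\]
If $\omega'$ precedes $\omega$ in $\pi$, then (b) gives $\gamma_i(\omega)<\beta_{3-i}(\omega')$. If a third cheap window $\omega''$ precedes $\omega'$, then both $\gamma_i(\omega)<\beta_{3-i}(\omega'')$ and
\[
\gamma_i(\omega)<\beta_{3-i}(\omega')\le\gamma_{3-i}(\omega')<\beta_i(\omega'').
\]
So $J(\omega)$ and $J(\omega'')$ are disjoint, and each swap lies within at most two of the intervals.

\medskip\noindent\emph{Each interval contains many critical swaps.}
Fix a cheap window with interval $J$, and a time $\theta_0\in J$. For $h<j\le2h+1$, let $X^i_j(\theta)$ be the longest prefix of the ordering at time $\theta$ on which $f_i$ is less than $j$. Prefixes are nested, so by symmetry we may assume that $X^2_{2h+1}(\theta_0)\subseteq X^1_{2h+1}(\theta_0)$. Then $f_1(X^2_j(\theta_0))\le2h$ for all these $j$.

Fix $j$. A \emph{$j$-swap} is a critical swap within $J$ whose prefix $X$ satisfies $j-2\Delta\le f_2(X)<j$. Let $n_j$ be the number of $j$-swaps. Let $Z$ consist of $X^2_j(\theta_0)$ and all vertices exchanged in $j$-swaps, and let $B=\core_1(Z)$. Then $f_1(Z)\le2h+2\Delta n_j$.

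We claim that $X^2_j(\theta)$ avoids $B$ for all $\theta\in J$. Go forwards or backwards in time from $\theta_0$, and consider the first swap that violates this. It changes only one prefix of the ordering, say from $X+y$ to $X+x$. To affect $X^2_j$, it must satisfy $f_2(X)<j\le f_2(X+x+y)$. Then the old set $X^2_j$ contains $X$, and the new one is $X+x$ with $x\in B$. Therefore $X$ avoids $B$, and $x\in\core_1(X)$. Moreover, $f_2(X+x)<j\le f_2(X+x+y)$ gives $y\in\core_2(X+x)\subseteq\core_2(X)$ and $f_2(X)\ge j-2\Delta$. This is a $j$-swap, so $x\in Z$, contradicting $x\in B$.

Now let $\ell\in L_1$ be served at time $\theta\in J$. By (a), $X_\ell(\theta)\subseteq X^2_j(\theta)$. Hence $B\subseteq\core_1(X_\ell(\theta))$, and so $a(\ell)\notin B$. Lemma~\ref{lem:core}(iv) gives $f_1(Z)\ge3h+1$, and therefore $n_j\ge(h+1)/(2\Delta)$.

There are $h+1$ values of $j$, and each swap is a $j$-swap for at most $2\Delta$ of them. So $J$ contains at least $(h+1)^2/(4\Delta^2)$ critical swaps. As each swap lies within at most two intervals, \eqref{eq:det} follows.
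\end{proof}

\subsection{A hierarchy of expanding sets}\label{sec:hierarchy}

Let $\alpha_i=2^i/m$, and let $i^*$ be the least index with $\alpha_{i^*}>\Delta$. Note that $\alpha_{i^*}\le2\Delta$. We construct successively finer partitions of $V$ at \emph{levels} $0,\dots,i^*$, and call their members \emph{pieces}. A set that occurs at several levels counts as a different piece at each of them.

The only piece of level $0$ is $V$. The \emph{children} of a piece $P$ of level $i-1<i^*$ are obtained as follows. Start with the single part $P$. As long as some part $U$ has a nonempty proper subset $A$ with $w(A)\le w(U)/2$ and
\begin{equation}\label{eq:split}
e(A,U\setminus A)<\alpha_iw(A)+\tfrac1{16}\,e(A,P\setminus U),
\end{equation}
split $U$ into $A$ and $U\setminus A$. Give each edge $e$ between these two sets the value $u(e)=w(U)$. The final parts are the children of $P$. Let $E(P)$ be the set of edges cut in this process.

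Every piece of level $i$ is $\alpha_i$-expanding. For $i=0$ this holds because $H$ is connected, and for $i>0$ because no further split is possible. Pieces of level $i^*$ have weight at most one, as otherwise a single anchor could be split off.

For a piece $P$ of level $i$, define
\[
d(P)=\alpha_iw(P)^2\qquad\text{and}\qquad h(P)=\left\lfloor\frac{\alpha_iw(P)}{700\Delta}\right\rfloor.
\]
We call $d(P)$ the \emph{demand} of $P$. It is at most $700\Delta\,(h(P)+1)\,w(P)$. If $w(P)\ge64$, then $w(P)\ge32(h(P)+1)$, as Lemma~\ref{lem:wilber} requires. Let $D_i$ be the total demand of level $i$, and let $D=\sum_iD_i$.

\begin{lemma}\label{lem:cut}
Every piece $P$ of level $j<i^*$ satisfies $\sum_{e\in E(P)}\sqrt{u(e)}\le16\,\alpha_jw(P)^{3/2}$. Moreover, $\Phi(H,M)\le16D$.
\end{lemma}
\begin{proof}
Denote the sum by $\Sigma$. Summing~\eqref{eq:split} over the splits performed in $P$ gives
\[
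\Sigma\le2\alpha_j\sum w(A)\sqrt{w(U)}+\tfrac1{16}\sum e(A,P\setminus U)\sqrt{w(U)}.
\]
Along the splits in which a fixed vertex belongs to $A$, the weight $w(U)$ at least halves each time. So the values $\sqrt{w(U)}$ from any such split onwards sum to at most four times the first value. The first sum is therefore at most $4w(P)^{3/2}$. An edge $e$ contributes to the second sum only after it has been cut, and then $w(U)\le u(e)$. It contributes at most $4\sqrt{u(e)}$ through each endpoint. Hence $\Sigma\le8\alpha_jw(P)^{3/2}+\Sigma/2$, which proves the first claim.

Since $u(e)\le w(P)$, it follows that $\sum_{e\in E(P)}u(e)\le16\,d(P)$. For $t\ge1$, deleting all cut edges with $u(e)>t$ leaves only components of weight at most $t$. Summing over $t$ gives $\Phi(H,M)\le\sum_eu(e)\le16D$.
\end{proof}

We now single out two families of pieces that carry a constant fraction of the demand. Among the children of each piece, call one of maximum weight \emph{heavy} and the others \emph{light}. Fix an integer $g=g(\Delta)$ with $2800\Delta^2\cdot400\cdot2^{-g/4}\le1/6$.

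A piece $P$ of level $i\ge g$ is \emph{deep} if it is reached from its ancestor of level $i-g$ by going to the heavy child $g$ times. We denote this ancestor by $R_P$, and note that it determines $P$. A deep piece $P$ is a \emph{peak} if
\begin{enumerate}[(P1)]
\itemsep0pt
\item $w(P)\ge64$;
\item no child of $P$ has weight more than $\frac9{10}w(P)$; and
\item $4\Delta\cdot\partial(R_P)\le h(P)$.
\end{enumerate}
Thus a peak is much better connected inside than $R_P$ is connected to the outside. Let $D_{\mathrm{light}}$ be the total demand of the light pieces of weight at least $64$, and let $D_{\mathrm{peak}}$ be the total demand of the peaks.

\begin{lemma}\label{lem:classes}
$D\in\fO(m+D_{\mathrm{light}}+D_{\mathrm{peak}})$.
\end{lemma}
\begin{proof}
We bound the demand of the pieces that are not peaks.

The pieces violating (P1) have total demand at most $\sum_i64\,\alpha_im\in\fO(m)$.

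A piece that is not deep either has level less than $g$, or lies at most $g-1$ levels below a light piece. The pieces $j$ levels below a piece $Q$ have total demand at most $2^jd(Q)$, and $d(V)=m$ at level $0$. So the pieces that are not deep have total demand $\fO(m+D_{\mathrm{light}})$.

If $P$ violates (P2), then its heavy child has demand at least $2\cdot(\frac9{10})^2d(P)\ge\frac32d(P)$. These pieces therefore have total demand at most $\frac23D$.

Finally, a deep piece violating (P3) has $4\Delta\,\partial(R_P)\ge h(P)+1$, and thus $d(P)\le2800\Delta^2\,\partial(R_P)\,w(P)$. We bound the sum of $\partial(R_P)\,w(P)$ over all deep pieces. Let $P$ have level $i$. Each edge $e$ leaving $R_P$ belongs to $E(P')$ for an ancestor $P'$ of some level $j<i-g$, and it has $u(e)\ge w(P)$.

Fix $i$ and $P'$, and let $P^\circ$ be a descendant of $P'$ of level $i$ with maximum weight. For deep pieces $P$ of level $i$, the sets $R_P$ are disjoint, so each edge leaves at most two of them. By Lemma~\ref{lem:cut}, the edges of $E(P')$ contribute at most
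\begin{align*}
2\sqrt{w(P^\circ)}\sum_{e\in E(P')}\sqrt{u(e)}
&\le32\,\alpha_jw(P')^{3/2}w(P^\circ)^{1/2}\\
&=32\cdot2^{-(i-j)/4}\,d(P')^{3/4}d(P^\circ)^{1/4}\\
&\le32\cdot2^{-(i-j)/4}\big(d(P')+d(P^\circ)\big).
\end{align*}
Summing over all $P'$ of level $j$ gives at most $32\cdot2^{-(i-j)/4}(D_j+D_i)$. Summing over all pairs with $i-j>g$ gives at most $400\cdot2^{-g/4}D$. By the choice of $g$, the deep pieces violating (P3) have total demand at most $D/6$.

Altogether, $D\le\frac56D+D_{\mathrm{peak}}+\fO(m+D_{\mathrm{light}})$.
\end{proof}

\subsection{Summing over the hierarchy}\label{sec:sum}

For a light piece, we count rotations between the piece and the rest of its parent. As in Wilber's original argument, different scales then use different rotations.

\begin{lemma}\label{lem:light}
$D_{\mathrm{light}}\in\fO(\delta)$.
\end{lemma}
\begin{proof}
Let $Q$ be a light piece of level $i$ with $w(Q)\ge64$. Let $P$ be its parent, $Q^*$ its heavy sibling, and $h=h(Q)$. Then $(Q,Q,Q)$ and $(Q^*,P\setminus Q,P\setminus Q)$ are $h$-gauges with $f_1(\emptyset)=f_2(\emptyset)=0$.

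We show that they are linked. Let $B_1$ and $B_2$ be nonempty cores of the two gauges, and let $A=Q\setminus B_1$. Since $A$ cannot be split off by~\eqref{eq:split}, we have $e(A,P\setminus Q)\le16\,e(A,B_1)\le144\Delta h$. If there were no edge between $B_1$ and $B_2$, then
\[
\partial_P(B_2)\le9\Delta h+144\Delta h<\alpha_iw(Q)/4.
\]
But $P$ is $(\alpha_i/2)$-expanding, and both $B_2$ and $P\setminus B_2$ have weight at least $w(Q)/2$. This is a contradiction.

Let $N_Q$ be the number of effective swaps of vertices $x,y$ with $a(x)\in Q$ and $a(y)\in P\setminus Q$. All critical swaps are of this kind. By Lemma~\ref{lem:core}(ii), each costly leg takes part in at least $(h+1)/\Delta$ of them. Lemma~\ref{lem:wilber} gives
\[
(h+1)\,w(Q)\le128\,(2\Delta+8\Delta^2)\,\mathbb E[N_Q],
\]
so $d(Q)\in\fO(\mathbb E[N_Q])$. A swap is counted for at most two pieces $Q$, because $P$ must be the last piece containing both $a(x)$ and $a(y)$. Hence $\sum_QN_Q\le2\delta$ in every run.
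\end{proof}

A peak $P$ need not have a sibling of comparable weight. We therefore pair the $h(P)$-gauge $(P,R_P,V)$ with itself, and denote its functions by $f_P$ and $\core_P$. Here it is less clear that different scales use different rotations. We first show that nested peaks shrink geometrically. Let $z=14(g+1)$.

\begin{lemma}\label{lem:spacing}
Let $v\in V$, and let $P_1,P_2,\dots$ be the peaks $P$ with $v\in R_P$, in order of increasing level. Write $R_p=R_{P_p}$. Then $R_1\supseteq R_2\supseteq\cdots$, and $w(R_q\cap P_p)\le w(P_p)/4$ whenever $q\ge p+z$.
\end{lemma}
\begin{proof}
The pieces $R_p$ all contain $v$, so they are nested and have distinct levels. In particular, $R_{p+g+1}$ has a greater level than $P_p$. There are two cases. If it lies within a child of $P_p$, then its weight is at most $\frac9{10}w(P_p)$ by (P2). Otherwise, it is disjoint from $P_p$. It then lies within a light child of a piece on the way from $R_p$ to $P_p$, and its weight is at most $w(R_p)/2$.

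In both cases, $w(R_{p+g+1})\le\frac9{10}w(R_p)$, and this holds for every $p$. Now let $q\ge p+z$. In the second case, $R_q\cap P_p=\emptyset$. In the first case, $w(R_q)\le(\frac9{10})^{14}w(P_p)\le w(P_p)/4$.
\end{proof}

\begin{lemma}\label{lem:critical}
Each swap is critical for at most $z$ peaks.
\end{lemma}
\begin{proof}
Let the swap have prefix $X$, and let $x$ be one of the exchanged vertices. If the swap is critical for $P$, then $x\in\core_P(X)\subseteq R_P$. Suppose that this happens for more than $z$ peaks. By Lemma~\ref{lem:spacing}, two of them, say $P$ and $Q$, satisfy $w(R_Q\cap P)\le w(P)/4$.

Let $B=\core_P(X)$ and $C=\core_Q(\emptyset)$. Both sets contain $x$. Since $R_Q\ne V$, we have $\partial(R_Q)\ge1$, and (P3) gives
\begin{equation}\label{eq:high}
f_Q(X)>h(Q)-2\Delta\ge2\,\partial(R_Q)\ge2\,\partial(C).
\end{equation}

The set $B\setminus C$ is large for $P$, avoids $X$, and is a proper subset of $B$. So $\partial(B\setminus C)>\partial(B)$, and~\eqref{eq:posi} yields $\partial(C\setminus B)<\partial(C)$. By the choice of $C$, the set $C\setminus B$ is not large for $Q$. By~\eqref{eq:quarter}, it contains less than a quarter of the weight of $Q$. Hence $C\cap B$ is large for $Q$. It avoids $X$, and~\eqref{eq:posi}, applied to $C$ and $C\setminus B$, gives
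\[
\partial(C\cap B)\le\partial(C)+\partial(C\setminus B)<2\,\partial(C).
\]
This contradicts~\eqref{eq:high}.
\end{proof}

\begin{lemma}\label{lem:costly}
For each leg $\ell$, the sum of $h(P)+1$ over the peaks $P$ for which $\ell$ is costly is at most $2\Delta z\,|Y(\ell)|$.
\end{lemma}
\begin{proof}
Each such peak contains $a(\ell)$. Apply Lemma~\ref{lem:spacing} with $v=a(\ell)$, and divide these peaks into $z$ classes by their index modulo $z$. Renumber the members of one class as $P_1,\dots,P_N$. Write $R_p=R_{P_p}$ and $h_p=h(P_p)$, and set $R_{N+1}=\emptyset$ and $h_{N+1}=0$.

The set $R_p\setminus R_{p+1}$ is large for $P_p$. By~\eqref{eq:posi} and (P3),
\[
f_{P_p}(R_{p+1})\le\partial(R_p)+\partial(R_{p+1})\le(h_p+h_{p+1})/4.
\]
As $\ell$ is costly for $P_p$, Lemma~\ref{lem:core}(ii) gives
\[
h_p+1\le f_{P_p}(Y(\ell))\le(h_p+h_{p+1})/4+\Delta\,\big|Y(\ell)\cap(R_p\setminus R_{p+1})\big|.
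\]
The sets $R_p\setminus R_{p+1}$ are disjoint. Summing over $p$, we obtain $\sum_p(h_p+1)\le2\Delta|Y(\ell)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legs}]
Sum Lemma~\ref{lem:wilber} over all peaks. By Lemmas~\ref{lem:critical} and~\ref{lem:costly} and by~\eqref{eq:Y},
\[
\sum_{P\text{ peak}}(h(P)+1)\,w(P)\le128\,(4\Delta z+8\Delta^2z)\,\delta.
\]
Thus $D_{\mathrm{peak}}\in\fO(\delta)$. Also $m\le\delta$ by Lemma~\ref{lem:mp}. Lemmas~\ref{lem:cut}, \ref{lem:classes} and~\ref{lem:light} now give $\Phi(H,M)\le16D\in\fO(\delta)$.
\end{proof}

\subsection{Finding legs}\label{sec:finding}

From now on, $G$ is a graph as in Theorem~\ref{thm:main}, it has $n$ vertices, and cuts are taken in $G$. We may assume that $n$ exceeds any given constant. Let $S$ be a spanning tree of $G$ with as many leaves as possible, and let $\Lambda$ be its set of leaves. We first show that these leaves are spread over the whole graph.

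\begin{lemma}\label{lem:leaves}
There is a constant $c_1\ge1$ such that $|U|\le c_1(|\Lambda\cap U|+\partial(U))$ for all $U\subseteq V(G)$.
\end{lemma}
\begin{proof}
Call a vertex \emph{special} if its degree in $S$ is not two. Suppose that $v$ has degree at least three in $G$, and that no special vertex is within distance two of $v$ in $S$. Take an edge $vu$ that is not in $S$, and let the path from $v$ to $u$ in $S$ begin with $v,x,y$. If $u=y$, replace $vx$ by $vu$. This creates one leaf and destroys none. Otherwise, replace $xy$ by $vu$. This creates two leaves and destroys at most one. Both cases contradict the choice of $S$.

Vertices of degree one in $G$ are special, and bare paths have at most $\Delta$ vertices. So every vertex is within distance $\Delta+2$ of a special vertex in $G$. Every vertex of $U$ is then within this distance of a special vertex in $U$ or of an edge leaving $U$. Finally, $\sum_{v\in U}(\deg_S(v)-2)\le\partial(U)$, so $U$ contains at most $2|\Lambda\cap U|+\partial(U)$ special vertices. The claim follows because degrees are bounded.
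\end{proof}

\begin{lemma}\label{lem:reduction}
There are $q\in\fO(1)$ spanning subgraphs of $G$ of the form $G(H_p,M_p)$ such that $\Phi(G)\in\fO\big(n+\sum_{p=1}^q\Phi(H_p,M_p)\big)$.
\end{lemma}
\begin{proof}
Let $r=8\Delta$ and $\rho=\lceil4rc_1\rceil$. Partition $V(G)$ into \emph{clusters} that induce subtrees of $S$ and have between $\rho$ and $2\Delta\rho$ vertices. To do so, root $S$, repeatedly cut off a minimal rooted subtree with at least $\rho$ vertices, and add the remainder to an adjacent cluster. A leaf of $S$ lies in the same cluster as its neighbor in $S$. Removing leaves of $S$ from a cluster keeps the cluster nonempty and connected. Let $K$ be the multigraph obtained from $G$ by contracting the clusters and deleting loops.

\medskip\noindent\emph{Choosing the legs.}
Call an edge of $K$ \emph{bad} if its effective resistance in $K$ exceeds $1/r$. By Foster's theorem and Rayleigh monotonicity, the effective resistances of the edges among any $N$ clusters sum to at most $N$. So at most $rN$ of these edges are bad. A set $U$ meets at most $|U|/\rho+\partial(U)$ clusters. It is therefore incident with at most $r|U|/\rho+(r+1)\,\partial(U)$ bad edges.

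Let $\Lambda'$ be the set of leaves of $S$ that are incident with no bad edge. Then $|(\Lambda\setminus\Lambda')\cap U|\le2r|U|/\rho+2(r+1)\,\partial(U)$. By Lemma~\ref{lem:leaves} and the choice of $\rho$,
\begin{equation}\label{eq:dense}
|U|\in\fO\big(|\Lambda'\cap U|+\partial(U)\big)\qquad\text{for all }U\subseteq V(G).
\end{equation}

Partition the edges of $K$ that are not bad into $r$ classes by Observation~\ref{obs:thin}. The \emph{type} of a vertex of $\Lambda'$ is the set of classes of its edges in $K$, and it has at most $\Delta$ elements. Partition $\Lambda'$ into $q\le\Delta2^r$ nonempty sets $L_1,\dots,L_q$, such that the vertices in each set have the same type and distinct neighbors in $S$. Since $\Delta\cdot4/r=1/2$, we have for each $p$:
\begin{equation}\label{eq:half}
\text{the edges incident with $L_p$ form at most half of every cut of $K$.}
\end{equation}
Let $H_p=G\setminus L_p$, which is connected. Let $M_p$ be the set of neighbors of $L_p$ in $S$. Then $G(H_p,M_p)$ is a spanning subgraph of $G$, with $L_p$ as its set of legs.

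\medskip\noindent\emph{Comparing the cuts.}
Fix $t\ge1$, and let $E_p$ attain $s_{H_p,M_p}(t)$. For a given $p$, call a cluster \emph{touched} if it contains an endpoint of an edge of $E_p$. Every other cluster, with $L_p$ removed, lies within one component of $H_p-E_p$. Group the untouched clusters by these components, and let each touched cluster form a group of its own.

Each group contains at most $\max(t,2\Delta\rho)$ vertices of $L_p$. An edge between two groups that is not incident with $L_p$ has an endpoint in a touched cluster, so there are $\fO(|E_p|)$ such edges. Summing~\eqref{eq:half} over the groups shows that there are only $\fO(|E_p|)$ edges between groups in total.

Let $F$ be the set of all edges between groups, for all $p$. Then $|F|\in\fO(\sum_p|E_p|)$, and each component $U$ of $G-F$ contains $\fO(t)$ vertices of $\Lambda'$. By~\eqref{eq:dense}, $|U|\le c_2(t+\partial(U))$ for an integer constant $c_2$. A component with more than $2c_2t$ vertices thus has $|U|\le2c_2\,\partial(U)$. Together, such components have at most $4c_2|F|$ vertices. Deleting their edges as well shows that
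\[
s_G(2c_2t)\in\fO\Big(\sum_ps_{H_p,M_p}(t)\Big).
\]
As $s_G$ is nonincreasing, $\Phi(G)\le2c_2|E(G)|+2c_2\sum_{t\ge1}s_G(2c_2t)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mp} and Theorem~\ref{thm:legs}, both $n$ and each $\Phi(H_p,M_p)$ are in $\fO(\delta(\fA(G)))$. Lemma~\ref{lem:reduction} gives $\Phi(G)\in\fO(\delta(\fA(G)))$, and Lemma~\ref{lem:upper} gives the remaining inequalities.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $\varphi$ is nonincreasing and $\partial(A)\ge\varphi(|A|)\,|A|$ whenever $1\le|A|\le n/2$. Summing over components gives $s_G(t)\ge n\varphi(t)/2$ for $t\le n/2$. We use this in the first three parts.

(i) The edge-isoperimetric inequality for the grid gives $\varphi(t)\in\Omega(\min(\sqrt t,k)/t)$. Cutting the grid into rectangles gives the matching bound $s_G(t)\in\fO(n\min(\sqrt t,k)/t)$. Now sum over $t$.

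(ii) Here $\varphi$ is a positive constant, which also bounds the length of bare paths.

(iii) A graph of treewidth at most $k$ has a set of at most $k+1$ vertices whose removal leaves components of at most half its size. Using such sets recursively, until at most $k$ vertices remain, gives a search tree of height $\fO(k\log(2n/k))$. Lemma~\ref{lem:upper} yields the upper bound.

For bounded $k$, the lower bound is attained by caterpillars~\cite{Ber22}. Otherwise, take a cubic expander with $\kappa$ vertices, where $k/4\le\kappa\le k/2$. Form its Cartesian product with a path on $\lfloor n/\kappa\rfloor$ vertices. The product has pathwidth less than $2\kappa$. Let $A$ contain at most half of its vertices. If $A$ fills no copy of the expander to more than three quarters, then $\partial(A)\in\Omega(|A|)$. Otherwise, some other copy is at most half filled, and at least $\kappa/4$ of the disjoint paths between these two copies leave $A$. So $\varphi(t)\in\Omega(\min(1,k/t))$, and Theorem~\ref{thm:main} gives $\Omega(kn\log(2n/k))$. By Lemma~\ref{lem:mp}, we may attach the remaining vertices as a path at one end.

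(iv) Dasgupta's cost~\cite{Das16} of a hierarchical clustering is the sum, over all edges, of the size of the smallest cluster containing the edge. For each $t$, at least $s_G(t)$ edges lie in no cluster of size at most $t$. So the cost is at least $\Phi(G)$. Conversely, take the sets $E_i$ from Lemma~\ref{lem:upper}, and use the components of the graphs $G-\bigcup_{j\ge i}E_j$ as clusters. This costs at most $\sum_i2^{i+1}s_G(2^i)\le4\Phi(G)$. The optimal cost is thus $\Theta(\Phi(G))$, and it can be approximated within $\fO(\sqrt{\log n})$ in polynomial time~\cite{CC17}.
\end{proof}

\section{Conclusion}

For graphs of bounded degree without long bare paths, the diameter of the associahedron equals the optimal static search cost up to a constant factor. Rotating each tree into one fixed optimal tree is therefore an asymptotically optimal strategy in the worst case.

We have not settled the problem for all graphs. With long bare paths the static cost can be too large, so a different formula is needed. For unbounded degree, it is conceivable that Theorem~\ref{thm:main} holds with an absolute constant, for example for all graphs of minimum degree three. Our proof does not show this, because it relies on edge cuts and vertex separators having comparable sizes. A separator vertex of high degree can border many pieces at once, and neither Lemma~\ref{lem:classes} nor Lemma~\ref{lem:reduction} accounts for that.

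\begin{thebibliography}{99}
\small
\bibitem{Ber22} B.~A. Berendsohn. The diameter of caterpillar associahedra. In \emph{SWAT 2022}, LIPIcs 227, 14:1--14:12. arXiv:2110.12928.

\bibitem{Ber24} B.~A. Berendsohn. \emph{Search trees on graphs}. Dissertation, Freie Universit\"at Berlin, 2024.

\bibitem{CLP18} J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero. On the diameter of tree associahedra. \emph{Electron. J. Combin.} 25(4), P4.18, 2018.

\bibitem{CPV22} J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon. Diameter estimates for graph associahedra. \emph{Ann. Comb.} 26, 2022. arXiv:2106.16130.

\bibitem{CD06} M.~Carr and S.~L. Devadoss. Coxeter complexes and graph-associahedra. \emph{Topology Appl.} 153, 2006.

\bibitem{CC17} M.~Charikar and V.~Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. In \emph{SODA 2017}. arXiv:1609.09548.

\bibitem{Das16} S.~Dasgupta. A cost function for similarity-based hierarchical clustering. In \emph{STOC 2016}.

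\bibitem{GRST21} G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan. The expander hierarchy and its applications to dynamic graph algorithms. In \emph{SODA 2021}. arXiv:2005.02369.

\bibitem{HO14} N.~J.~A. Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{SODA 2014}. arXiv:1307.2274.

\bibitem{Ito23} T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, and Y.~Okamoto. Hardness of finding combinatorial shortest paths on graph associahedra. In \emph{ICALP 2023}. arXiv:2304.14782.

\bibitem{KE08} J.~Kujala and T.~Elomaa. The cost of offline binary search tree algorithms and the complexity of the request sequence. \emph{Theoret. Comput. Sci.} 393, 2008.

\bibitem{MP15} T.~Manneville and V.~Pilaud. Graph properties of graph associahedra. \emph{S\'em. Lothar. Combin.} 73, B73d, 2015.

\bibitem{MSS15} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 2015. arXiv:1306.3969.

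\bibitem{Pou14} L.~Pournin. The diameter of associahedra. \emph{Adv. Math.} 259, 2014.

\bibitem{Pou17} L.~Pournin. The asymptotic diameter of cyclohedra. \emph{Israel J. Math.} 219, 2017.

\bibitem{RS91} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.

\bibitem{STT88} D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem{Wil89} R.~Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} 18, 1989.
\end{thebibliography}

\end{document}
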